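\documentclass[notitlepage,leqno,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\gc}{g_{cyl}}
\newcommand{\oW}{\overline{W}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title{\bf Connected sums of Delaunay type $\sigma_k$-metrics\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Mazzieri and Segatti: for $2\le 2k<n$, the connected sum of finitely many $n$-dimensional Delaunay-type solutions carries complete metrics of constant $\sigma_k$-curvature $2^{-k}\binom nk$, which converge to the given ones away from the gluing points. The $k$-th root of the $\sigma_k$-operator is superadditive in a suitable conformal factor. This provides an explicit barrier on the neck, so that no linear analysis on the connected sum is needed.
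\end{abstract}

\centerline{\bf AMS subject classification: 53C21, 53C18, 35J60}

\section{Introduction and statement of the result}\label{s:intro}

Let $(M,g)$ be a Riemannian manifold of dimension $n\ge3$, with Schouten tensor
\[
A_g=\tfrac1{n-2}\Big(Ric_g-\tfrac1{2(n-1)}R_g\,g\Big).
\]
The $j$-th elementary symmetric function of the eigenvalues of $g^{-1}A_g$ is called the $\sigma_j$-curvature of $g$, and $g$ is \emph{$k$-admissible} if this function is positive for $j=1,\dots,k$. The $\sigma_k$-Yamabe problem, introduced by Viaclovsky \cite{via}, asks for a $k$-admissible metric of constant $\sigma_k$-curvature in a given conformal class. For $k\ge2$ it is fully nonlinear. Existence results on closed manifolds can be found in \cite{cgy,ll,gwflow,gv,stw}.

Among complete non compact solutions, the basic examples for $2k<n$ are the \emph{Delaunay-type metrics} $v(t)^{4k/(n-2k)}(dt^2+d\theta^2)$ on $\R\times\Sp$, where $v$ is periodic. They were classified by Chang, Han and Yang \cite{chy}, and are indexed by the \emph{Delaunay parameter} $\eta=\min v^{2k/(n-2k)}$. Han, Li and Teixeira \cite{hlt} proved that they model the isolated singularities of the equation. For $k=1$, solutions with more ends were built by Schoen \cite{schoen} and by Mazzeo and Pacard \cite{mp}, while Mazzeo, Pollack and Uhlenbeck \cite{mpu} obtained them as connected sums of Delaunay metrics. For $2\le k<n/2$, Guan, Lin and Wang \cite{glw} showed that admissibility survives connected sums, Catino and Mazzieri \cite{cm} glued closed non degenerate solutions, and Mazzieri and Segatti \cite{ms} glued Delaunay-type solutions. Our purpose is to give a simpler proof of this last result.

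Let $P$ be a finite subset of a disjoint union $D_1\sqcup\dots\sqcup D_N$, divided into pairs. We write $M_\e$ for the manifold obtained by removing a ball of radius $\e$ about each point of $P$ and identifying the two boundary spheres of each pair (see Section \ref{s:neck}). When the pairs join $D_i$ to $D_{i+1}$ for $i<N$, this is $D_1\sharp_\e\dots\sharp_\e D_N$.

\begin{thm}\label{main}
Let $2\le2k<n$, let $(D_1,g_1),\dots,(D_N,g_N)$ be $n$-dimensional Delaunay-type solutions, and let $P$ be as above. Choose $\Lambda\ge1$ such that all the Delaunay parameters are at least $1/\Lambda$, and such that distinct points of $P$ on the same summand have cylindrical distance in $[1/\Lambda,\Lambda]$.

Then there is $\e_0=\e_0(n,k,\Lambda)>0$ such that, for $0<\e\le\e_0$, the manifold $M_\e$ carries a smooth, complete, locally conformally flat, $k$-admissible metric $\widetilde g_\e$ with $\sigma_k$-curvature $2^{-k}\binom nk$. Each of its ends is exponentially asymptotic to a Delaunay-type metric. For every $m\in\mathbb N$ and every compact set $Z\subset D_i\setminus P$,
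\[
\|\widetilde g_\e-g_i\|_{C^m(Z)}=O\big(\e^{\frac{n-2k}{2k}}\big)\qquad\text{as }\e\to0 .
\]
\end{thm}

This contains \cite[Theorem 1]{ms}. There $\e_0$ depends on $C^2$ bounds for the metrics $g_i$. Such bounds control the curvature, hence also $1/\eta$, because the thinnest cross section of a Delaunay-type metric is totally geodesic with curvature $\eta^{-2}$. The statement in \cite{ms} also names only one point on each summand, even when $N\ge3$. We derive that formulation in Remark \ref{onepoint}.

Let us compare the two strategies. The proof in \cite{ms} is perturbative, as are the related constructions in \cite{cm,eg,cgw}. It inverts the linearized operator about an approximate solution on $M_\e$, uniformly in $\e$. This takes weighted spaces on the neck, blow-up arguments, Dirichlet to Neumann maps and, afterwards, estimates of the quadratic remainder. We need none of these. Our proof has three steps.
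\begin{enumerate}
\item On the neck, the sum of the two conformal factors and of a small constant is a supersolution. Below it lies an exact solution, which the maximum principle keeps close to the two factors (Section \ref{s:neck}).
\item On each summand, any small compactly supported change $f$ of the curvature can be prescribed. This step does not involve $\e$ (Sections \ref{s:linear} and \ref{s:prescribe}).
\item Patching these solutions on fixed annuli creates a small error $E(f)$. Schauder's fixed point theorem gives $f$ with $f+E(f)=0$ (Section \ref{s:fixed}).
\end{enumerate}
Besides standard elliptic theory we quote two general facts about the $\sigma_k$-equation: B.~Guan's solution of the Dirichlet problem in the presence of a supersolution \cite{guan}, and the interior estimate of P.~Guan and G.~Wang \cite{gw}. The first is used for one value of $\e$ at a time. Derivative bounds which are uniform in $\e$ are needed only on fixed domains away from the gluing points. The degeneration of the neck is handled entirely by the barrier.

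Several ingredients come from earlier work. The leading part of the barrier is the Schwarzschild neck of \cite{cm,ms}. Li and Nguyen \cite{ln} combined barriers with the Dirichlet problem to construct nonlinear Green's functions. Lemma \ref{superadd}, for which we know no reference, is akin to the known convexity in the variable $w$ for metrics $w^{-2}g$, see \cite[Lemma A.1]{lnw}. The Jacobi fields are those of \cite{ms}, and the idea of absorbing the radial ones into the Delaunay data of an end is taken from \cite{mpu}. Geometric means of positive solutions are a classical source of supersolutions, see \cite{dfp}.

\section{Notations and preliminaries}\label{s:prelim}

We fix $2\le 2k<n$ and a H\"older exponent $\beta\in(0,1)$, and we put
\[
\nu=\frac{n-2k}{2k},\qquad q=1+\frac2\nu,\qquad F=2\,\binom nk^{-1/k}\sigma_k^{1/k}.
\]
Let $\Gamma$ be the set of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$. It is an open convex cone containing the positive definite matrices. On $\Gamma$ the function $F$ is concave and homogeneous of degree one, with positive definite derivative, and it vanishes on $\partial\Gamma$ (see \cite{cns}). Hence
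\begin{equation}\label{garding}
B\in\Gamma,\ B'\in\overline\Gamma\quad\Longrightarrow\quad B+B'\in\Gamma\ \text{ and }\ F(B+B')\ge F(B)+F(B')\ge F(B).
\end{equation}
From $\sigma_j(\lambda,1,\dots,1)=\binom{n-1}{j-1}\big(\lambda+\frac{n-j}j\big)$ we also get
\begin{equation}\label{cone}
\mathrm{diag}(\lambda,1,\dots,1)\in\Gamma\quad\Longleftrightarrow\quad\lambda>1-\tfrac nk .
\end{equation}

For a $k$-admissible metric we set $\kappa(g)=F(g^{-1}A_g)$, so that the equation to be solved is $\kappa(g)=1$. Our background metric is $\gc=dt^2+d\theta^2$ on $\R\times\Sp$. A positive $C^2$ function $u$ is called \emph{admissible} if $g_u=u^{2/\nu}\gc$ is $k$-admissible, and we then write $\kappa(u)=\kappa(g_u)$. The transformation law of the Schouten tensor reads
\[
B(u):=u\,A_{g_u}=u\,A_{\gc}-\frac1\nu\nabla^2u-\frac{Q(du)}{2\nu^2u},\qquad Q(\omega)=|\omega|^2\gc-\frac nk\,\omega\otimes\omega .
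\]
We regard these tensors as endomorphisms by means of $\gc$. Then $u$ is admissible exactly when $B(u)\in\Gamma$, and in this case
\[
F(B(u))=\kappa(u)\,u^q .
\]
Since $A_{\gc}=\frac12\mathrm{diag}(-1,1,\dots,1)$ and $2k<n$, positive constants are admissible by \eqref{cone}. For a constant $\mu>0$ we have $F(B(\mu))=\kappa_0\mu$, where $\kappa_0=\kappa(\gc)>0$.

\begin{lem}[Superadditivity]\label{superadd}
If $u$ and $v$ are admissible, then so is $u+v$, and
\[
F(B(u+v))\ge F(B(u))+F(B(v)).
\]
\end{lem}

\begin{proof}
Since $Q$ is quadratic,
\[
B(u+v)=B(u)+B(v)+\frac1{2\nu^2}\,\frac{uv}{u+v}\;Q\Big(\frac{du}u-\frac{dv}v\Big).
\]
The eigenvalues of $Q(\omega)$ are $|\omega|^2(1-\frac nk,1,\dots,1)$, so $Q(\omega)\in\overline\Gamma$ by \eqref{cone}. Now apply \eqref{garding}.
\end{proof}

Here are the two results that we quote. The first is due to Guan \cite{guan}; for this formulation see also \cite[Theorem 4.1]{ln}. The second is due to Guan and Wang \cite{gw}; see also \cite[Corollary 1]{chen}.

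\begin{pro}[Dirichlet problem]\label{dirichlet}
Let $\Sigma=[s_1,s_2]\times\Sp$. Let $K,\oW\in C^\infty(\Sigma)$, with $\oW$ admissible and $\kappa(\oW)\ge K>0$. Then there is $W\in C^0(\Sigma)$, smooth and admissible in the interior, such that $\kappa(W)=K$, $W\le\oW$, and $W=\oW$ on $\partial\Sigma$.
\end{pro}

\begin{pro}[Interior estimate]\label{interior}
Let $\Omega'\Subset\Omega$ be open subsets of the cylinder. If $u\in C^4(\Omega)$ is admissible, $u\le L$ and $\|\kappa(u)\|_{C^2(\Omega)}\le L$, then
\[
|\nabla\log u|+|\nabla^2\log u|\le C(n,k,L,\Omega,\Omega')\qquad\text{on }\Omega'.
\]
\end{pro}

\begin{cor}\label{regularity}
Let $m\ge2$, and let $u,v\in C^{2,\beta}_{loc}(\Omega)$ be admissible with $\kappa(u)=\kappa(v)=K$. Assume that $1/L\le u,v,K\le L$ and $\|K\|_{C^{m,\beta}(\Omega)}\le L$. Then, with $C=C(n,k,m,\beta,L,\Omega,\Omega')$,
\[
\|u\|_{C^{m+2,\beta}(\Omega')}\le C,\qquad\|u-v\|_{C^{m+2,\beta}(\Omega')}\le C\,\|u-v\|_{C^0(\Omega)} .
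\]
\end{cor}

\begin{proof}
By elliptic regularity $u,v\in C^{m+2,\beta}_{loc}$, and Proposition \ref{interior} bounds them locally in $C^2$. As $F(B(u))=Ku^q$ is bounded below, $B(u)$ stays locally in a fixed compact subset of $\Gamma$. The Evans--Krylov and Schauder estimates \cite{gt} give the first bound.

Let $u_\tau=\tau u+(1-\tau)v$ for $0\le\tau\le1$. By Lemma \ref{superadd} and homogeneity, $u_\tau$ is admissible and $F(B(u_\tau))$ is bounded below. The expression $F(B(u_\tau))-Ku_\tau^q$ vanishes for $\tau=0,1$. Integrating its $\tau$-derivative, we find that $u-v$ solves a homogeneous linear equation, which is locally uniformly elliptic and has coefficients locally bounded in $C^{m,\beta}$. Schauder's estimate gives the second bound.
\end{proof}

\section{Delaunay-type metrics on $\R\times\Sp$}\label{s:delaunay}

For $v=v(t)>0$ let $h=v^2-\nu^{-2}\dot v^2$. The eigenvalues of $B(v)$ are $\frac h{2v}$, with multiplicity $n-1$, and $\nu(v-\nu^{-2}\ddot v)+(1-\frac nk)\frac h{2v}$. Therefore $g_v$ has $\sigma_k$-curvature $2^{-k}\binom nk$ if and only if
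\begin{equation}\label{ode}
h^{k-1}\,(v-\nu^{-2}\ddot v)=\tfrac n{n-2k}\,v^{n/\nu-1}.
\end{equation}
This equation has the first integral $H=h^k-v^{n/\nu}$. In the $(v,\dot v)$-plane consider
\[
\mathcal O=\{v>0,\ h>0,\ H>0\},
\]
and let $v_\xi$ be the solution with Cauchy data $\xi\in\mathcal O$ at $t=0$. The \emph{Delaunay-type solutions} are the cylinders endowed with the metrics $g_{v_\xi}$. Up to translations in $t$, they are the metrics of \cite[Proposition 3.1]{ms}, together with one constant solution, which we include for the sake of compactness.

\begin{lem}\label{period}
Each $v_\xi$ is admissible and periodic, and satisfies $|\dot v_\xi|<\nu v_\xi$. It has a period $T(\xi)>0$ which is a smooth function on $\mathcal O$. The set $\mathcal O_\Lambda$ of data with Delaunay parameter $\eta\ge1/\Lambda$ is compact and invariant under the flow of \eqref{ode}.
\end{lem}

\begin{proof}
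The level set $\{H=H_0\}$ in $\mathcal O$ is given by
\[
\nu^{-2}\dot v^2=v^2-(H_0+v^{n/\nu})^{1/k},\qquad v^{2k}-v^{n/\nu}\ge H_0 .
\]
The function $v^{2k}-v^{n/\nu}$ is positive exactly on $(0,1)$, where it has a single critical point $v_*$, a non degenerate maximum. So the level sets are closed curves around $\xi_*=(v_*,0)$, which is a non degenerate maximum of $H$ and its only critical point in $\mathcal O$. The vector field of \eqref{ode} is a nowhere vanishing multiple of the Hamiltonian field of $H$. Hence the solutions are periodic and stay in $\mathcal O$. In particular $h>0$, and admissibility follows from \eqref{cone} and \eqref{ode}. Since $H=\eta^{n-2k}-\eta^n$, the set $\mathcal O_\Lambda$ is a compact superlevel set of $H$.

Away from $\xi_*$ the first return time $T$ is smooth by the implicit function theorem. Near $\xi_*$ take a Morse coordinate $z\in\mathbb C$ for $H$. The flow becomes $\dot z=i\,\omega(z)z$ with $\omega$ real, smooth and nowhere zero. Thus $T(z)=\int_0^{2\pi}|\omega(e^{i\tau}z)|^{-1}d\tau$ is smooth at $z=0$ too.
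\end{proof}

From now on, $C$ denotes positive constants depending only on $n,k,\beta$ and $\Lambda$. Their uniformity with respect to the Delaunay-type solutions comes from the compactness of $\mathcal O_\Lambda$.

\section{Exact solutions on the neck}\label{s:neck}

Fix $u_*\in(0,1)$ such that
\begin{equation}\label{small}
4q\,u_*^{q-1}<\kappa_0 .
\end{equation}
Below this level the equation obeys a maximum principle, on cylinders of any length.

\begin{lem}[Comparison]\label{comparison}
Let $u,v\le u_*$ be continuous on $\Sigma=[s_1,s_2]\times\Sp$ and admissible in its interior, with $\kappa(u)\le2$. Then
\[
u-v\le\max\Big\{0,\ \max_{\partial\Sigma}(u-v),\ \sup\big(\kappa(u)-\kappa(v)\big)\Big\}.
\]
\end{lem}

\begin{proof}
Suppose that $u-v$ attains a maximum $\tau>0$ at an interior point. There $v+\tau$ touches $u$ from above, so $B(u)\ge B(v+\tau)$. By \eqref{garding} and Lemma \ref{superadd} we get $\kappa(u)u^q\ge\kappa(v)v^q+\kappa_0\tau$ at this point. On the other hand $\kappa(u)(u^q-v^q)\le2qu_*^{q-1}\tau\le\frac12\kappa_0\tau$. Therefore $(\kappa(u)-\kappa(v))\,v^q\ge\frac12\kappa_0\tau$. Since $v^q\le\frac12\kappa_0$ by \eqref{small}, we conclude that $\tau\le\kappa(u)-\kappa(v)$.
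\end{proof}

We now describe $M_\e$. Let $p\in P\cap D_i$. Composing $(t,\theta)\mapsto e^{-t}\theta$ with a similarity of $\R^n$, whose orthogonal part is arbitrary, we get a chart $x$ centered at $p$ in which $g_i=\varphi^{2/\nu}|dx|^2$ and $\varphi(0)=1$. Fix $r=r(n,k,\Lambda)>0$ with $6r^\nu\le u_*$, so small that the balls $\mathcal B_p=\{|x|\le r\}$ are disjoint, have cylindrical diameter at most $1$, and $\frac23\le\varphi\le\frac32$ on them.

Let $\e<r/8$. For each pair $\{p_+,p_-\}$, with charts $x_\pm$, we remove the balls $\{|x_\pm|<\e\}$ and glue by the inversion $x_-=\e^2x_+/|x_+|^2$. Using geodesic balls instead, as in \cite{ms}, gives the same manifold up to a diffeomorphism which is the identity away from a shrinking neighborhood of $P$. What remains of $\mathcal B_{p_+}\cup\mathcal B_{p_-}$ is the \emph{neck}
\[
\Sigma_\e=[-S,S]\times\Sp,\qquad S=\log(r/\e),\qquad x_\pm=\e\,e^{\pm s}\theta .
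\]
On it we use the background metric $\gc=ds^2+d\theta^2=|x_\pm|^{-2}|dx_\pm|^2$.

Suppose that the two full balls carry $k$-admissible metrics $\varphi_\pm^{2/\nu}|dx_\pm|^2$ of class $C^2$, whose curvature $\kappa$ is a function $K\in C^{2,\beta}$, and that
\begin{equation}\label{hyp}
\tfrac12\le\varphi_\pm\le2,\qquad\tfrac12<K<2,\qquad K=1\ \text{ where }|x_\pm|\le r/4 .
\end{equation}
We regard $K$ as a function on $\Sigma_\e$, taking its values on $\{\pm s\ge0\}$ from $\mathcal B_{p_\pm}$. The cylindrical conformal factors of the two metrics are
\[
V_\pm=|x_\pm|^\nu\varphi_\pm(x_\pm).
\]
Both are defined and admissible on the \emph{whole} neck. With $\mu=2\e^\nu$ we have
\begin{equation}\label{halves}
\kappa(V_\pm)=K\quad\text{and}\quad V_\mp\le\mu\qquad\text{on }\{\pm s\ge0\}.
\end{equation}
Our barrier is
\[
\oW=V_++V_-+\mu .
\]
Note that $\oW\le2r^\nu+2\mu<u_*$.

\begin{pro}\label{neck}
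There is a unique $W\in C^0(\Sigma_\e)$, admissible and of class $C^{4,\beta}$ in the interior, such that $W\le u_*$, $\kappa(W)=K$, and $W=\oW$ on $\partial\Sigma_\e$. It depends continuously on $(\varphi_+,\varphi_-,K)$ with respect to the $C^0$ norms, and
\begin{equation}\label{close}
|W-V_\pm|\le4\e^\nu\qquad\text{on }\{\pm s\ge0\}.
\end{equation}
\end{pro}

\begin{proof}
Uniqueness and continuous dependence follow from Lemma \ref{comparison}. By Lemma \ref{superadd} the barrier is admissible. By the same lemma, \eqref{small} and \eqref{halves}, on $\{\pm s\ge0\}$ we have
\[
F(B(\oW))\ \ge\ KV_\pm^q+\kappa_0\mu\ >\ K\big(V_\pm^q+q\,u_*^{q-1}\cdot2\mu\big)\ \ge\ K\,\oW^{\,q}.
\]
Thus $\kappa(\oW)>K$. If the data are smooth, Proposition \ref{dirichlet} gives a solution $W\le\oW$.

In general, take smooth $\oW_j\to\oW$ in $C^2$, and smooth $K_j\to K$ in $C^0$ with bounded $C^{2,\beta}$ norms. The strict inequalities persist for large $j$, so we obtain solutions $W_j\le\oW_j<u_*$. By Lemma \ref{comparison} they converge uniformly to some $W\le\oW$, equal to $\oW$ on the boundary. The limit is positive near the boundary, hence everywhere, by the local bound on $\nabla\log W_j$ in Proposition \ref{interior}. Corollary \ref{regularity} now bounds $W_j$ in $C^{4,\beta}_{loc}$. So $W\in C^{4,\beta}_{loc}$, $B(W)\in\overline\Gamma$ and $F(B(W))=KW^q>0$. Hence $W$ is an admissible solution.

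Finally, on $\{s\ge0\}$ we have $W\le\oW\le V_++2\mu$. Moreover $V_+\le W$ at $s=S$ and $V_+\le\mu$ at $s=0$, so Lemma \ref{comparison} on $[0,S]\times\Sp$ gives $V_+-W\le\mu$. The other half is symmetric.
\end{proof}

\section{The linearized operator about a Delaunay-type metric}\label{s:linear}

Fix $v=v_\xi$ with $\xi\in\mathcal O_\Lambda$, and let $\mathbb Lw=\frac d{d\tau}\big|_{\tau=0}\,\kappa(v+\tau w)$. The derivative of $F$ at $B(v)$ is positive definite and diagonal, and its $n-1$ tangential entries are equal. Therefore
\[
\mathbb L=-b\,\mathcal L,\qquad\mathcal L=\partial_t^2+b_2\,\Delta_\theta+b_1\,\partial_t+b_0 ,
\]
where the coefficients are smooth in $(\xi,t)$ and periodic in $t$, and $b,b_2>0$. We will not need their expressions. On spherical harmonics of degree $0$ and $1$, the operator $\mathcal L$ acts as
\[
\mathcal L_0=\partial_t^2+b_1\partial_t+b_0\qquad\text{and}\qquad\mathcal L_1=\mathcal L_0-(n-1)\,b_2 .
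\]

\subsection{Jacobi fields}

For $a\in\R^2$, the function $J_a=\frac d{d\tau}\big|_{\tau=0}v_{\xi+\tau a}$ solves $\mathcal L_0J_a=0$ with Cauchy data $a$. For small $a$ put
\[
\lambda_a=T(\xi+a)/T(\xi),\qquad\hat v_a(t)=v_{\xi+a}(\lambda_at).
\]
Then $\hat v_a$ is smooth in $(a,t)$ and has the fixed period $T(\xi)$. Differentiating $v_{\xi+a}(t)=\hat v_a(t/\lambda_a)$ gives $|J_a|+|\dot J_a|\le C(1+|t|)|a|$. The same bound holds for the translates of $v$. Hence the solution $G(\cdot,t')$ of $\mathcal L_0G=0$ with Cauchy data $(0,1)$ at $t'$ satisfies
\begin{equation}\label{kernel}
|G(t,t')|+|\partial_tG(t,t')|\le C\,(1+|t-t'|).
\end{equation}

In the coordinate $x=e^{-t}\theta$ we have $g_v=\big(|x|^{-\nu}v(-\log|x|)\big)^{2/\nu}|dx|^2$. Translations in $x$ preserve the equation, and differentiating along them shows that $e^t(\nu v+\dot v)\,\theta_j$ is in the kernel of $\mathcal L$. The same argument applies to $v(-t)$. Thus the functions
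\[
\Psi_\pm=e^{\pm t}(\nu v\pm\dot v)
\]
solve $\mathcal L_1\Psi_\pm=0$, and they are \emph{positive} by Lemma \ref{period}. For $|\delta|\le\frac12$ let $\psi_\delta=\Psi_+^{(1+\delta)/2}\,\Psi_-^{(1-\delta)/2}$. Then $C^{-1}e^{\delta t}\le\psi_\delta\le Ce^{\delta t}$, and
\begin{equation}\label{barrier}
\mathcal L_1\psi_\delta=-\frac{1-\delta^2}4\Big(\frac{\dot\Psi_+}{\Psi_+}-\frac{\dot\Psi_-}{\Psi_-}\Big)^2\psi_\delta\ \le\ -C^{-1}\psi_\delta .
\end{equation}
Indeed, the term in parentheses is periodic, and it never vanishes because $\Psi_+$ and $\Psi_-$ are linearly independent.

\subsection{A right inverse on the cylinder}

Let $X^m$ be the space of functions on $\R\times\Sp$ for which $\|w\|_{X^m}=\|(\cosh t)^{1/2}w\|_{C^{m,\beta}}$ is finite. Put $R=\Lambda+1$, and fix a smooth function $\chi(t)$ equal to $0$ for $t\le R$ and to $1$ for $t\ge R+1$.

\begin{lem}\label{inverse}
There is a linear map $X^0\to\R^2\times X^2$, $f\mapsto(a,w)$, of norm at most $C$, such that $\mathbb L(w+\chi J_a)=f$.
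\end{lem}

\begin{proof}
We may replace $\mathbb L$ by $\mathcal L$. This operator commutes with averaging over $\Sp$, so we treat the mean of $f$ and the remainder separately. By interior elliptic estimates, it is enough to bound $e^{|t|/2}\|w(t,\cdot)\|_{L^2(\Sp)}$ in place of $\|w\|_{X^2}$.

\smallskip
\noindent\textbf{Radial data.} If $f=f(t)$, define $a$ and $w$ by
\[
J_a(t)=\int_{\R}G(t,t')f(t')\,dt',\qquad w(t)+\chi(t)J_a(t)=\int_{-\infty}^tG(t,t')f(t')\,dt'.
\]
Then $w=\int_{-\infty}^tGf\,dt'$ for $t\le R$, and $w=-\int_t^{\infty}Gf\,dt'$ for $t\ge R+1$. The required bounds follow from \eqref{kernel}.

\smallskip
\noindent\textbf{Data with zero means.} Let $w$ have zero mean on each sphere of $I\times\Sp$, where $I$ is an interval, and let $y(t)=\|w(t,\cdot)\|_{L^2(\Sp)}$. Where $y>0$ we have
\[
y\dot y=\langle w,\partial_tw\rangle,\qquad y\ddot y\ge\langle w,\partial_t^2w\rangle,\qquad-(n-1)y^2\ge\langle w,\Delta_\theta w\rangle ,
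\]
and so $\mathcal L_1y\ge-\|\mathcal Lw(t,\cdot)\|_{L^2(\Sp)}$. At a positive interior maximum of $y/\psi_\delta$, we also have $\mathcal L_1y\le(y/\psi_\delta)\,\mathcal L_1\psi_\delta\le-y/C$ by \eqref{barrier}. Consequently, if $y/\psi_\delta$ tends to $0$ at both ends of $I$, then
\begin{equation}\label{apriori}
\sup_I\,y/\psi_\delta\ \le\ C\sup_{I\times\Sp}|\mathcal Lw|/\psi_\delta .
\end{equation}
By the Fredholm alternative in the class of functions with zero means, we can therefore solve $\mathcal Lw_j=f$ on $(-j,j)\times\Sp$ with zero boundary values. Taking $\delta=\pm\frac12$ in \eqref{apriori} gives $\|w_j(t,\cdot)\|_{L^2}\le Ce^{-|t|/2}\|f\|_{X^0}$. A subsequence converges locally to a solution $w\in X^2$ with the same bound, and we take $a=0$. By \eqref{apriori} with $I=\R$ and $\delta=0$, this is the only solution in $X^2$ with zero means. Hence it is linear in $f$.
\end{proof}

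\section{Nonlinear analysis}\label{s:nonlinear}

\subsection{Prescribing the curvature on a summand}\label{s:prescribe}

We keep the notation of Section \ref{s:linear}.

\begin{pro}\label{outer}
There is $\rho_0>0$, depending only on $n,k,\beta,\Lambda$, with the following property. To each $f$ supported in $\{|t|\le R\}$, with $\|f\|_{C^{0,\beta}}\le\rho_0$, one can assign an admissible $U_f\in C^{2,\beta}(\R\times\Sp)$ such that $\kappa(U_f)=1+f$ and
\begin{enumerate}
\item[(i)] $f\mapsto U_f$ is continuous from $C^{0,\beta}$ to $C^0(\{|t|\le R\})$;
\item[(ii)] $U_f\ge1/C$ and $|U_f-v|\le C(1+|t|)\,\|f\|_{C^{0,\beta}}$;
\item[(iii)] $U_f$ is exponentially asymptotic in $C^2$ to $v$ as $t\to-\infty$, and to some $v_{\xi+a}$ as $t\to+\infty$.
\end{enumerate}
\end{pro}

\begin{proof}
The period at $+\infty$ may change, so we stretch that end. For small $a\in\R^2$ let
\[
\gamma_a(t)=t+(\lambda_a-1)\,t\,\chi(t),\qquad u_a=(1-\chi)\,v+\chi\,\hat v_a ,
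\]
and regard $\gamma_a$ as a diffeomorphism of the cylinder. For small $(a,w)\in\R^2\times X^2$ the metric
\[
g(a,w)=(u_a+w)^{2/\nu}\,\gamma_a^*\gc=(u_a+w)^{2/\nu}\,(\dot\gamma_a^2\,dt^2+d\theta^2)
\]
is uniformly $C^2$-close to $g_v$, hence $k$-admissible. Set $\Phi(a,w)=\kappa(g(a,w))-1$.

The metric $g(a,0)$ equals $g_v$ for $t\le R$ and $\gamma_a^*g_{v_{\xi+a}}$ for $t\ge R+1$. So $\Phi(a,0)$ is supported in $\{R\le t\le R+1\}$. Moreover $\Phi(a,w)$ is a smooth function of $t$, $a$ and the $2$-jet of $w$, whose derivatives are bounded uniformly in $t$, because those of $u_a$ and $\dot\gamma_a$ are. Thus $\Phi$ is a smooth map from a neighborhood of $0$ in $\R^2\times X^2$ to $X^0$, with $\Phi(0,0)=0$ and second derivatives bounded by $C$.

Since $\Phi(a,0)=\big(\kappa(u_a\circ\gamma_a^{-1})-1\big)\circ\gamma_a$ and $\kappa(v)=1$, the differential of $\Phi$ at the origin is
\[
(a,w)\longmapsto\mathbb L(w+Y_a),\qquad Y_a=\tfrac d{d\tau}\big|_{\tau=0}\,u_{\tau a}\circ\gamma_{\tau a}^{-1}.
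\]
The difference $Y_a-\chi J_a$ is linear in $a$ and supported in $\{R\le t\le R+1\}$. Hence Lemma \ref{inverse} provides a right inverse $\mathcal G$ of this differential, of norm at most $C$. The inverse function theorem, applied to $\Phi\circ\mathcal G$, gives for small $f$ a solution of $\Phi(a,w)=f$. It depends continuously on $f$ and satisfies $|a|+\|w\|_{X^2}\le C\|f\|_{C^{0,\beta}}$.

Put $U_f=(u_a+w)\circ\gamma_a^{-1}$. On $\{t\le R\}$, which contains the support of $f$, the map $\gamma_a$ is the identity and $U_f=v+w$. This gives $\kappa(U_f)=1+f$ and (i). For large $t$ we have $U_f=v_{\xi+a}(t)+w(t/\lambda_a,\theta)$, whence (iii). Finally (ii) follows from $|u_a-v|\le C|a|$ and $|\gamma_a(t)-t|\le C|a||t|$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:fixed}

After a translation in $t$ on each summand, all the balls $\mathcal B_p$ lie in $\{|t|\le R\}$. Consider the following unions of annuli, which do not depend on $\e$:
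\[
\mathcal A=\bigcup_{p\in P}\{r/4\le|x|\le r/2\}\ \subset\ \Omega=\bigcup_{p\in P}\{r/8<|x|<r\}.
\]
Norms on disjoint unions are understood as maxima over the components. The set
\[
\mathcal C=\big\{f\in C^{2,\beta}(D_1\sqcup\dots\sqcup D_N)\ :\ \operatorname{supp}f\subset\mathcal A,\ \ \|f\|_{C^{2,\beta}}\le\rho\big\}
\]
is convex, and compact in $C^{0,\beta}$. For $\rho$ small and $f\in\mathcal C$, Proposition \ref{outer} gives a conformal metric $g^f$ on the summands with $\kappa(g^f)=K:=1+f$. By (ii) we can fix $\rho=\rho(n,k,\beta,\Lambda)$ so that $g^f$ satisfies \eqref{hyp} on all the balls. On each neck, let $V_\pm$ be the cylindrical factors of $g^f$, and let $W$ be given by Proposition \ref{neck}.

\smallskip
\noindent\textbf{Patching.} Fix a smooth function $\zeta:\R\to[0,1]$, equal to $1$ on $(-\infty,r/4]$ and to $0$ on $[r/2,\infty)$. Define a metric $\hat g^f$ on $M_\e$ by taking $g^f$ outside the necks and
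\[
\hat g^f=\big(V_\pm+\zeta(|x_\pm|)\,(W-V_\pm)\big)^{2/\nu}\gc\qquad\text{on }\Sigma_\e\cap\{\pm s\ge0\}.
\]
It equals $g_W$ in the middle of each neck and $g^f$ near the boundary of the neck. Outside $\mathcal A$ it is therefore $k$-admissible, with $\kappa(\hat g^f)=1+f$.

In the neck coordinates, each component of $\Omega$ is a cylinder of length $\log8$. On it $\kappa(W)=\kappa(V_\pm)$ and $V_\pm\ge\frac12(r/8)^\nu$. For small $\e$, \eqref{close} also gives $W\ge\frac14(r/8)^\nu$ there. By Corollary \ref{regularity} and \eqref{close}, on a fixed neighborhood of $\mathcal A$ we obtain
\begin{equation}\label{annulus}
\|V_\pm\|_{C^{4,\beta}}\le C,\qquad\|W-V_\pm\|_{C^{4,\beta}}\le C\e^\nu .
\end{equation}
There $B(V_\pm)$ stays in a fixed compact subset of $\Gamma$. So for small $\e$ the metric $\hat g^f$ is $k$-admissible on all of $M_\e$, and
\begin{equation}\label{error}
\kappa(\hat g^f)=1+f+E(f),\qquad\operatorname{supp}E(f)\subset\mathcal A,\qquad\|E(f)\|_{C^{2,\beta}}\le C\e^\nu .
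\end{equation}

\smallskip
\noindent\textbf{The fixed point.} Choose $\e_0$ so small that the above holds and $C\e_0^\nu\le\rho$. For $\e\le\e_0$, the map $-E$ sends $\mathcal C$ into itself. It is continuous for the $C^{0,\beta}$ norm. Indeed, if $f_j\to f$ in $\mathcal C$, the corresponding $V_\pm$ and $W$ converge uniformly, by Proposition \ref{outer}(i) and Proposition \ref{neck}. By \eqref{annulus} they converge in $C^4$ near $\mathcal A$, so $E(f_j)\to E(f)$ in $C^2$.

Schauder's theorem gives $f\in\mathcal C$ with $f+E(f)=0$. By \eqref{error}, the $k$-admissible metric $\widetilde g_\e=\hat g^f$ satisfies $\kappa(\widetilde g_\e)=1$. It is locally conformally flat by construction, and smooth by elliptic regularity. Outside a compact set it equals $g^f$, so it is complete and has Delaunay-type ends, by Proposition \ref{outer}(ii) and (iii).

\smallskip
\noindent\textbf{Convergence.} By \eqref{error}, the fixed point satisfies $\|f\|_{C^{2,\beta}}\le C\e^\nu$. Given a compact set $Z\subset D_i\setminus P$, take an open set $Z'$ with $Z\subset Z'\Subset D_i\setminus P$. For small $\e$ we can write $\widetilde g_\e=g_u$ and $g_i=g_v$ on $Z'$, in the cylindrical coordinates of $D_i$. Proposition \ref{outer}(ii) and \eqref{close} give $\|u-v\|_{C^0(Z')}=O(\e^\nu)$. Since $\kappa(u)=\kappa(v)=1$, Corollary \ref{regularity} yields $\|u-v\|_{C^m(Z)}=O(\e^\nu)$ for every $m$. \qed

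\begin{rem}\label{onepoint}
For $N\ge3$, the inner summands of $D_1\sharp_\e\dots\sharp_\e D_N$ carry two necks. One can nevertheless prescribe a single point $p_i\in D_i$ for each $i$, and obtain convergence on all compact subsets of $D_i\setminus\{p_i\}$. In the $j$-th configuration, place the second gluing point of each inner summand at cylindrical distance $1/j$ from $p_i$. Let $Z_{i,j}\subset D_i$ be the set of points whose cylindrical distance from $p_i$ lies in $[2/j,j]$. Let $\e_1$ be the threshold given by Theorem \ref{main} for $j=1$. It depends only on $n$, $k$ and a lower bound for the Delaunay parameters. For $j\ge2$ choose $\e_j\downarrow0$ so that, for $\e\le\e_j$, the metric of the $j$-th configuration exists and is within $1/j$ of $g_i$ in $C^j(Z_{i,j})$. Using the $j$-th configuration for $\e\in(\e_{j+1},\e_j]$ gives the required family for $0<\e\le\e_1$.
\end{rem}

\end{document}
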